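\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Large deviations for bifurcating autoregressive processes]{Large deviations for least squares estimators in stable and explosive bifurcating autoregressive models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Large deviation principle, deviation inequalities, bifurcating autoregressive process, least squares estimation, explosive process.}

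\begin{abstract}
We establish the large deviation principle for the least squares estimators of an asymmetric bifurcating autoregressive process of any order, driven by independent sub-Gaussian noise. When the noise has a density that is locally bounded below, the process may be stable, critical or explosive; only a unit root common to both daughters is excluded. The rate function is given by a Chernoff-type formula, and is computed through a Riccati recursion for Gaussian noise. It is also the exponent of a non-asymptotic deviation inequality with a polynomial prefactor. Near its minimum it is of quadratic order in the stable regime and follows a fractional power law in the explosive one. The proof rests on an almost monotonicity of the log-Laplace transform along generations.
\end{abstract}

\maketitle

\begin{center}
\textit{AMS subject classifications: 60F10, 62F12, 62M10, 60J80.}
\end{center}

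\section{Motivation and context}

A bifurcating autoregressive (BAR) process describes a quantity measured on every cell of a lineage in which cell $k$ divides into cells $2k$ and $2k+1$. The model goes back to Cowan and Staudte \cite{CS}. Its asymmetric first order version is
\[
\begin{cases}
X_{2k}=a_0+a_1X_k+\eps_{2k},\\
X_{2k+1}=b_0+b_1X_k+\eps_{2k+1},
\end{cases}
\]
where the errors of two sisters may be correlated. Guyon \cite{G} proved that the least squares estimator is consistent and asymptotically normal, and tested the equality $(a_0,a_1)=(b_0,b_1)$ to detect cellular aging. Bercu, de Saporta and G\'egout-Petit \cite{BSG} treated processes of order $p$ by martingale methods.

\medskip
The next question is how fast the probability of an estimation error decays. Deviation inequalities and moderate deviation principles were obtained by Bitseki Penda, Djellout and Guillin \cite{BDG} and by Bitseki Penda and Djellout \cite{BD}. The latter paper is our starting point. It considers a process with contraction coefficient $\beta<1$, observed over $n$ generations, hence on about $2^n$ cells. At best, its bound on the probability of a fixed error has an exponent of order $\min(2^n,\beta^{-2n})/n^2$, with an unspecified constant. Later work gave concentration inequalities \cite{BEG} and further moderate deviation principles \cite{BG} for bifurcating Markov chains. None of these results identifies the exponent of a fixed error, which is the object of the large deviation principle (LDP).

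\medskip
LDPs on trees are known in other settings. Ban, Lai and Wu \cite{BLW} proved a Cram\'er theorem for finite state Markov chains on a regular tree. Dembo, M\"orters and Sheffield \cite{DMS} treated finite state chains on critical Galton--Watson trees, and Zhang and Zhu \cite{ZZ} the empirical distribution of a branching random walk. For the ordinary Gaussian autoregression of order one, LDPs for estimators were derived by spectral computations in \cite{BGR} and \cite{B}. To our knowledge no LDP was known for the estimators of a BAR process, even for $p=1$ and Gaussian noise. The estimator is a ratio of unbounded quadratic functionals, their Laplace transform is not explicit in general, and the normalized design matrix need not even be tight.

\medskip
In this paper we
\begin{itemize}
\item prove the full LDP at speed $2^n$ for the least squares estimator of a BAR($p$) process with sub-Gaussian noise, and identify its rate function $I$. The estimator of the noise covariance and the Wald statistic for asymmetry are covered as well. No regularity of the tails of the noise is needed. For noise with a locally bounded below density, no stability is needed either;
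\item give a deviation inequality, valid for every $n$ and every Borel set, whose exponent is $I$ itself;
\item determine the order of $I$ near its minimum. It is the reciprocal of the sample size needed to detect the deviation. For example, when $p=1$ and $a_1^2+b_1^2>2$, a small error $t$ on the slopes has a rate of order
\[
|t|^{2/\log_2(a_1^2+b_1^2)}
\]
instead of $t^2$. This differs from the ordinary explosive autoregression, where the rate function found in \cite{B} jumps at its minimum.
\end{itemize}

\medskip
Several ideas are borrowed. Deducing an LDP from superadditivity is classical \cite{BZ}. Upper bounds over uniform neighbourhoods are those of the extended LDP of Borovkov and Mogulskii \cite{BM}. Chernoff-type rates for estimating equations are standard for independent data, see \cite{KK}. The Cauchy--Schwarz step in Lemma \ref{lem:low} comes from \cite{BT}, and small-ball bounds on blocks were used for linear systems in \cite{SMTJR}. What is specific to the tree is that its depth is logarithmic in its size. The first generations can therefore be steered at negligible cost, and even an explosive process stays polynomially bounded in the sample size.

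\medskip
Section 2 sets out the model and the hypotheses, and Section 3 states the results. Section 4 contains the estimates on the Gram matrix of the data, from which the results are deduced in Section 5.

\section{Notations and hypotheses}

Let $\G_n=\{2^n,\dots,2^{n+1}-1\}$ be the $n$th generation and $\T_n=\G_0\cup\dots\cup\G_n$. For $l\in\G_r$, we write $k*l=2^r(k-1)+l$ for the descendant of $k$ reached by the path leading from $1$ to $l$. Vectors and matrices carry the Euclidean scalar product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$. The letters $c,C$ denote positive constants which may change from line to line. Unless otherwise stated, they depend only on the model and the initial state. In a metric space, $F^\epsilon$ is the open $\epsilon$-neighbourhood of $F$.

Fix $p\ge1$. The state $\X_k\in\R^p$ lists $X_k$ and the values of its $p-1$ nearest ancestors. The initial state $\X_1=x$ is deterministic, and we write $\PP_x,\E_x$ when it has to be specified. The BAR($p$) process is defined by
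\begin{equation}\label{model}
\X_{2k}=A\X_k+(a_0+\eps_{2k})e_1,\qquad \X_{2k+1}=B\X_k+(b_0+\eps_{2k+1})e_1 .
\end{equation}
Here $e_1=(1,0,\dots,0)^t$, and $A,B$ are the companion matrices with first rows $(a_1,\dots,a_p)$ and $(b_1,\dots,b_p)$. Let $\theta$ be the $(p+1)\times2$ matrix with columns $(a_0,\dots,a_p)^t$ and $(b_0,\dots,b_p)^t$. Then $Z_k=\theta^tY_k+V_k$, where
\[
Z_k=\begin{pmatrix}X_{2k}\\X_{2k+1}\end{pmatrix},\qquad
Y_k=\begin{pmatrix}1\\ \X_k\end{pmatrix},\qquad
V_k=\begin{pmatrix}\eps_{2k}\\ \eps_{2k+1}\end{pmatrix}.
\]
We put $\F_n=\sigma(V_k,\,k\in\T_{n-1})$. The estimators of $\theta$ and of the covariance matrix $\Gamma$ of $V_k$ are
\[
\hat\theta_n=\Big(\sum_{k\in\T_{n-1}}Y_kY_k^t\Big)^{-1}\sum_{k\in\T_{n-1}}Y_kZ_k^t,\qquad
\hat\Gamma_n=2^{-n}\sum_{k\in\T_{n-1}}(Z_k-\hat\theta_n^tY_k)(Z_k-\hat\theta_n^tY_k)^t .
\]
Both are functions of the Gram matrix
\[
\Sigma_n=2^{-n}\sum_{k\in\T_{n-1}}W_kW_k^t,\qquad W_k=\begin{pmatrix}Y_k\\V_k\end{pmatrix}\in\R^{p+3}.
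\]
Indeed, with the obvious block notation, $\hat\theta_n-\theta=\Phi_\theta(\Sigma_n)$ and $\hat\Gamma_n=\Phi_\Gamma(\Sigma_n)$, where
\[
\Phi_\theta(\Sigma)=(\Sigma^{YY})^{-1}\Sigma^{YV},\qquad
\Phi_\Gamma(\Sigma)=\Sigma^{VV}-\Sigma^{VY}(\Sigma^{YY})^{-1}\Sigma^{YV}.
\]
When $\Sigma_n$ is singular, the statistics may be given arbitrary values.

Define $A_1=\Id$, $A_{2k}=AA_k$ and $A_{2k+1}=BA_k$. If the noise is kept fixed, adding $z$ to the initial state adds $A_kz$ to $\X_k$. Let $\varrho$ be the spectral radius of the linear map $M\mapsto\frac12(AMA^t+BMB^t)$. Its $r$th power is $M\mapsto2^{-r}\sum_{k\in\G_r}A_kMA_k^t$. Hence, for every $\varrho'>\varrho$,
\begin{equation}\label{growth}
\varrho^r\le\alpha_r:=2^{-r}\sum_{k\in\G_r}|A_k|^2\le C_{\varrho'}\,\varrho'^{\,r}.
\end{equation}
For $p=1$ we have $\varrho=(a_1^2+b_1^2)/2$ and $\alpha_r=\varrho^r$. We call the process stable, critical or explosive according as $\varrho<1$, $\varrho=1$ or $\varrho>1$.

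\medskip
Throughout the paper we assume
\begin{itemize}
\item[\bf(N)] the pairs $V_k$ are independent and centered, their common law gives mass zero to every straight line, and $\E\exp(t_0|V_1|^2)<\infty$ for some $t_0>0$.
\end{itemize}
In particular $\Gamma$ is invertible. Solving \eqref{model} and using Minkowski's inequality gives
\begin{equation}\label{mink}
\Big(2^{-r}\sum_{k\in\G_r}\E|\X_k|^2\Big)^{1/2}\le C\sum_{l=0}^r\alpha_l^{1/2}.
\end{equation}
We also assume throughout that at least one of the following two cases occurs.
\begin{itemize}
\item[\bf(D)] The law of $V_1$ has a density which is bounded away from zero on every compact set. The parameter $\theta$ is arbitrary.
\item[\bf(S)] $\varrho<1$. Nothing more is asked of the noise, which may be bounded or singular.
\end{itemize}
Put $\bar A=(A+B)/2$ and $\bar a=(a_0+b_0)/2$. Under (S), the bound $|\bar A^r|^2\le\alpha_r$ shows that $\Id-\bar A$ is invertible, and we set $\Xi=\bar a(\Id-\bar A)^{-1}e_1$. A state $x$ is called \emph{admissible} if (D) holds, or if (S) holds and $x=\Xi$.

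The results on estimators require the further hypothesis
\begin{itemize}
\item[\bf(R)] $a_1+\dots+a_p\neq1$ or $b_1+\dots+b_p\ne1$.
\end{itemize}
It follows from (S), since otherwise $\bar A$ would fix the vector $\mathbf 1=(1,\dots,1)^t$.

\begin{rem}
The contraction hypothesis of \cite{BD} implies (S), and the integrability in (N) is the one used there for independent noise. We do not treat the martingale difference noise also considered in \cite{BD}, nor noise with atoms. If the initial state is random and independent of the noise, our results hold conditionally on it.
\end{rem}

On the cone of positive semidefinite matrices we use Thompson's distance between $\Id+\Sigma$ and $\Id+\Sigma'$, namely
\[
d(\Sigma,\Sigma')=\sup_{w\ne0}\Big|\log\frac{w^t(\Id+\Sigma)w}{w^t(\Id+\Sigma')w}\Big| .
\]
It induces the usual topology. For rectangular matrices $M,\tilde M$ of the same size, the triangle inequality gives the second of the bounds
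\begin{equation}\label{dist}
d(\Sigma,\Sigma')\le|\Sigma-\Sigma'|,\qquad d(M^tM,\tilde M^t\tilde M)\le2|M-\tilde M| .
\end{equation}
For $R\ge1$, let
\[
\K_R=\{\Sigma:\ \Sigma\ge R^{-1}\Id,\ \Tr\Sigma^{VV}\le R\}.
\]
This set is closed but unbounded. A map $\Phi$ from the positive definite matrices to a metric space is called \emph{tame} if, for every $R$, it is uniformly $d$-continuous on $\K_R$ and $\Phi(\K_R)$ is relatively compact.

Finally, as in \cite{DZ}, a sequence $(\zeta_n)$ satisfies the LDP with speed $2^n$ and good rate function $J$ if the level sets of $J$ are compact and, for every Borel set $F$,
\[
-\inf_{F^\circ}J\le\liminf_{n\to\infty}2^{-n}\log\PP(\zeta_n\in F)\le\limsup_{n\to\infty}2^{-n}\log\PP(\zeta_n\in F)\le-\inf_{\overline F}J .
\]

\section{Main results}

For a symmetric matrix $Q$ of size $p+3$, put
\[
\Lambda_n^x(Q)=2^{-n}\log\E_x\exp\big(2^n\langle Q,\Sigma_n\rangle\big).
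\]
Proposition \ref{prop:mono} below shows that, for admissible $x$, the limit $\Lambda(Q)=\lim_n\Lambda_n^x(Q)$ exists in $(-\infty,\infty]$ and does not depend on $x$. We write $\Lambda^*$ for its Legendre transform.

Let $\Delta$ and $U$ be $(p+1)\times2$ matrices. The error $\hat\theta_n-\theta$ is the zero of
\[
\Psi_n(\Delta)=\sum_{k\in\T_{n-1}}Y_k(V_k-\Delta^tY_k)^t=2^n\big(\Sigma_n^{YV}-\Sigma_n^{YY}\Delta\big).
\]
Since $\Psi_n(\Delta)$ is linear in $\Sigma_n$, the limit
\[
\Lambda_\Delta(U)=\lim_{n\to\infty}2^{-n}\log\E_x\exp\langle U,\Psi_n(\Delta)\rangle\qquad(x\text{ admissible})
\]
is a value of $\Lambda$. We define
\begin{equation}\label{rate}
I_0(\Delta)=-\inf_U\Lambda_\Delta(U),\qquad I(\Delta)=\lim_{\delta\downarrow0}\ \inf_{|\Delta'-\Delta|<\delta}I_0(\Delta').
\end{equation}

Write $\Delta_0$ for the first row of $\Delta$ and $\Delta_1$ for the remaining $p\times2$ block. Let $\mathcal O$ be the set of $\Delta$ such that no $z\neq0$ satisfies $\Delta_1^tA_kz=0$ for all $k\in\T_{p-1}$. It contains every $\Delta$ for which the first column of $\Delta_1$ is $(0,\dots,0,1)^t$. Its complement is therefore a proper algebraic set, and is Lebesgue negligible. For $p=1$, $\mathcal O=\{\Delta_1\ne0\}$.

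Our principal result is the following.

\begin{thm}\label{thm:main}
Assume {\rm(R)}, and let the initial state be arbitrary.
\begin{enumerate}
\item[\bf(i)] The sequence $(\hat\theta_n-\theta)$ satisfies the LDP with speed $2^n$ and good rate function $I$.
\item[\bf(ii)] We have $I=I_0$ on $\mathcal O$, $I(0)=0$, and $I(\Delta)\ge c\min(1,|\Delta|^2)$ for all $\Delta$. Under {\rm(D)}, $I$ is finite everywhere.
\item[\bf(iii)] For every $L>0$ there are $C<\infty$ and $q<1$ such that, for all $n\ge1$ and all Borel sets $F$,
\[
\PP(\hat\theta_n-\theta\in F)\le C^n\exp\Big(-2^n\min\Big\{L,\ \inf_{F^{Cq^n}}I\Big\}\Big).
\]
Under {\rm(D)} one may take $q=1/2$.
\end{enumerate}
\end{thm}

The prefactor $C^n$ is a power of the sample size. By (i), the exponent in (iii) cannot be improved.

For Gaussian noise, $\Lambda_\Delta$ is computed by a recursion on matrices of size $p+1$. Let
\[
\mathbf A=\begin{pmatrix}1&0\\a_0e_1&A\end{pmatrix},\qquad
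\mathbf B=\begin{pmatrix}1&0\\b_0e_1&B\end{pmatrix},\qquad
\mathbf e=\begin{pmatrix}0\\e_1\end{pmatrix}.
\]

\begin{prop}\label{prop:gauss}
Let $V_1$ have the law $\mathcal N(0,\Gamma)$. Starting from $P_0=0$, define $\pi_m=\mathbf e^tP_m\mathbf e$, $D_m=U+(\mathbf A^tP_m\mathbf e,\ \mathbf B^tP_m\mathbf e)$ and
\[
P_{m+1}=\mathbf A^tP_m\mathbf A+\mathbf B^tP_m\mathbf B-U\Delta^t-\Delta U^t+D_m(\Gamma^{-1}-\pi_m\Id)^{-1}D_m^t .
\]
If $\Gamma^{-1}-\pi_m\Id$ fails to be positive definite at some step, then $\Lambda_\Delta(U)=\infty$. Otherwise, with $(P_m)_{00}$ the upper left entry of $P_m$,
\[
\Lambda_\Delta(U)=\lim_{m\to\infty}\Big\{2^{-m-1}(P_m)_{00}-\sum_{i=0}^{m-1}2^{-i-2}\log\det(\Id-\pi_i\Gamma)\Big\}.
\]
\end{prop}

We turn to the shape of $I$ near its minimum. For $\Delta\ne0$, let
\[
m(\Delta)=\min\Big\{m\ge1:\ \E\sum_{k\in\T_{m-1}}|\Delta^tY_k|^2\ge1\Big\}.
\]
This is the number of generations after which the difference between $\theta$ and $\theta+\Delta$ is comparable to the noise.

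\begin{thm}\label{thm:local}
Assume {\rm(D)} and {\rm(R)}. For all sufficiently small $\Delta\neq0$,
\[
c\,2^{-m(\Delta)}\le I(\Delta)\le C\,2^{-m(\Delta)} .
\]
If moreover the noise is Gaussian and $n\ge m(\Delta)$, then every test of $\theta$ against $\theta+\Delta$ based on $(X_k,k\in\T_n)$ has an error probability of at least $\frac14\exp(-C2^{n-m(\Delta)})$ under one of the two parameters.
\end{thm}

The second assertion shows that the order $2^{-m(\Delta)}$ is a property of the model and not a defect of least squares.

\begin{cor}\label{cor:local}
Assume {\rm(D)} and {\rm(R)}. For $\varrho\ge1$ put $\kappa=2/\log_2(2\varrho)\in(0,2]$. The symbol $\asymp$ refers to $\Delta\to0$.
\begin{enumerate}
\item[\bf(i)] If $\varrho<1$, then $I(\Delta)\asymp|\Delta|^2$.
\item[\bf(ii)] If $\varrho\ge1$ and $\Delta\in\mathcal O$, then $I(t\Delta)=t^{\kappa+o(1)}$ as $t\downarrow0$.
\item[\bf(iii)] If $p=1$, then
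\[
I(\Delta)\asymp\begin{cases}
|\Delta_0|^2+|\Delta_1|^2\log(1/|\Delta_1|)&\text{if }a_1^2+b_1^2=2,\\[2pt]
|\Delta_0|^2+|\Delta_1|^{\kappa}&\text{if }a_1^2+b_1^2>2.
\end{cases}
\]
\end{enumerate}
\end{cor}

We next consider the noise parameters and the test of asymmetry. With $\iota=(1,-1)^t$, the Wald statistic for the hypothesis that the two columns of $\theta$ are equal is
\[
\mathcal W_n=\frac{1}{\iota^t\hat\Gamma_n\iota}\sum_{k\in\T_{n-1}}(Y_k^t\hat\theta_n\iota)^2 .
\]

\begin{thm}\label{thm:tame}
Assume {\rm(R)}. If $\Phi$ is tame, then $(\Phi(\Sigma_n))$ satisfies the LDP with speed $2^n$. Its good rate function $J_\Phi$ is the lower semicontinuous envelope of
\[
\zeta\mapsto\inf\{\Lambda^*(\Sigma):\ \Sigma\text{ positive definite},\ \Phi(\Sigma)=\zeta\}.
\]
This applies to the pair $(\hat\theta_n,\hat\Gamma_n)$. It also applies to $2^{-n}\mathcal W_n$, regarded as an element of $[0,\infty]$, both under the null hypothesis and under the alternative.
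\end{thm}

All these LDPs come from the next statement, which does not require (R).

\begin{thm}\label{thm:gram}
Let the initial state be arbitrary, and let $F$ be a Borel set of positive semidefinite matrices. Interiors and neighbourhoods refer to $d$.
\begin{enumerate}
\item[\bf(i)] $\displaystyle\liminf_{n\to\infty}2^{-n}\log\PP(\Sigma_n\in F)\ge-\inf_{F^\circ}\Lambda^*$.
\item[\bf(ii)] There are constants $c,C$ and $q<1$, independent of $F$, such that for all $n\ge1$
\[
\PP(\Sigma_n\in F)\le C^n\exp\Big(-2^n\inf_{F^{Cq^n}}\Lambda^*\Big)+Ce^{-c4^n}.
\]
Under {\rm(D)} one may take $q=1/2$.
\end{enumerate}
\end{thm}

\begin{rem}
Suppose that (D) holds and (R) fails. Adding a constant $s$ to every $X_k$ then only changes the initial state, so $\Lambda^*$ is invariant under the induced transformation of $\Sigma$. This transformation sends the smallest eigenvalue of $\Sigma$ to $0$ as $s\to\infty$. By Theorem \ref{thm:gram}(i), Proposition \ref{prop:tight} below is false in this case. We make no claim about $\hat\theta_n$ there.
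\end{rem}

\begin{rem}
In \cite{BD} the recursion starts from the $2^{p-1}$ individuals of generation $p-1$, so the data consist of $2^{p-1}$ independent trees of our type. Theorems \ref{thm:main}, \ref{thm:tame} and \ref{thm:gram} carry over, with the speed multiplied by the number of trees. Indeed, the log-Laplace transforms add, and the $d$-balls and the sets $\K_R$ are convex.
\end{rem}

We shall use three standard facts. The first is the lower bound in Cram\'er's theorem \cite[Corollary 6.1.6]{DZ}: the mean of $N$ i.i.d.\ random vectors with log-Laplace transform $h$ belongs to an open set $O$ with probability at least $\exp(-N\inf_Oh^*-o(N))$. The second is that, for a proper convex function $h$ and $\delta>0$,
\begin{equation}\label{conj}
\sup_Q\{\langle Q,\Sigma\rangle-h(Q)-\delta|Q|\}=\min_{|\Sigma'-\Sigma|\le\delta}h^*(\Sigma'),
\end{equation}
see \cite[Theorem 16.4]{R}. The third is the Paley--Zygmund inequality $\PP(\zeta\ge\frac12\E\zeta)\ge(\E\zeta)^2/(4\E\zeta^2)$ for $\zeta\ge0$.

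The proofs proceed in three steps.
\begin{itemize}
\item We restart the tree at an intermediate generation. This shows that $\Lambda_n^x$ is almost increasing in $n$, and reduces the lower bound to Cram\'er's theorem.
\item We obtain the upper bound by covering the range of $\Sigma_n$ with polynomially many small cubes. No tightness is needed.
\item We show that $\Sigma_n$ stays in $\K_R$, where the least squares statistics are Lipschitz for $d$, however large the design is.
\end{itemize}

\section{Log-Laplace transform and non-degeneracy of the Gram matrix}

By \eqref{model}, $\Tr\Sigma_n\le C^n(1+\Tr\Sigma_n^{VV})$. Hypothesis (N) and Markov's inequality give the first of the bounds
\begin{equation}\label{poly}
\PP(\Tr\Sigma_n^{VV}>R)\le e^{-(t_0R-C)2^n},\qquad \PP(\Tr\Sigma_n>C^n)\le Ce^{-c4^n}.
\end{equation}
The second follows by taking $R=2^n$.

\subsection{Restarting the tree}

\begin{lem}\label{lem:restart}
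Let $x,x'$ be admissible. There are $C<\infty$ and $q\in[\frac12,1)$, with $q=\frac12$ under {\rm(D)}, such that the following holds. For all $m\ge1$ and $j\ge p$, there is a probability $\nu$ on $\F_j$ with
\[
\nu\le e^{Cm2^j}\PP_x,\qquad 2^{-j}\sum_{u\in\G_j}\E_\nu\X_u=x',\qquad \E_\nu\mathcal E\le Cq^m,
\]
where
\[
\mathcal E=2^{-j-m}\Big(\sum_{k\in\T_{j-1}}|W_k|^2+\sum_{u\in\G_j}\sum_{l\in\T_{m-1}}|A_l(\X_u-x')|^2\Big).
\]
\end{lem}

\begin{proof}
Assume (D). Define $s_1,\dots,s_j$ by $(s_j,\dots,s_{j-p+1})^t=x'$ and $s_r=0$ for $r\le j-p$. For $0<\delta\le1$, let $\nu_\delta$ be the law under which the variables $X_k$, $k\in\G_r$, $1\le r\le j$, are independent and uniform on $[s_r-\delta,s_r+\delta]$. Under $\nu_\delta$, the vectors $W_k$, $k\in\T_{j-1}$, are bounded by a constant. The joint density of the $X_k$ under $\PP_x$ is the product of the densities of the $V_k$, so (D) gives
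\begin{equation}\label{nudelta}
\nu_\delta\le(C/\delta^2)^{2^j}\,\PP_x .
\end{equation}
For $u\in\G_j$, the state $\X_u$ has mean $x'$ and satisfies $|\X_u-x'|^2\le p\delta^2$. Choose $\delta^{-2}=\sum_{l\in\T_{m-1}}|A_l|^2$, which lies between $1$ and $C^m$. Then $\mathcal E\le C2^{-m}$, and $\nu=\nu_\delta$ has the required properties.

If (D) fails, then (S) holds and $x=x'=\Xi$. Take $\nu=\PP_x$. The averages $\bar x_r=2^{-r}\sum_{k\in\G_r}\E\X_k$ satisfy $\bar x_{r+1}=\bar A\bar x_r+\bar ae_1$, so they all equal $\Xi$. By \eqref{growth} and \eqref{mink},
\[
\E\mathcal E\le C2^{-m}\sum_{r<m}2^r\alpha_r\le Cq^m
\]
for any fixed $q\in(\max(\varrho,\frac12),1)$.
\end{proof}

\begin{prop}\label{prop:mono}
Let $x,x'$ be admissible. For $m\ge1$, $n\ge m+p$ and all $Q$,
\begin{equation}\label{mono}
\Lambda_n^x(Q)\ge\Lambda_m^{x'}(Q)-Cm2^{-m}-Cq^m|Q| .
\end{equation}
Consequently $\Lambda=\lim_n\Lambda_n^x$ exists, does not depend on the admissible state $x$, and is proper, convex and lower semicontinuous. Moreover,
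\begin{equation}\label{mono2}
\Lambda_m^x(Q)\le\Lambda(Q)+Cm2^{-m}+Cq^m|Q| .
\end{equation}
\end{prop}

\begin{proof}
Put $\psi(z)=2^m\Lambda_m^z(Q)$ for $z\in\R^p$. Replacing the initial state $x'$ by $x'+z$ adds the deterministic vector $h_l(z)=(0,A_lz,0)$ to $W_l$. Hence
\[
\psi(x'+z)=\varphi(z)+\sum_{l\in\T_{m-1}}h_l(z)^tQh_l(z),
\]
where
\[
\varphi(z)=\log\E_{x'}\exp\sum_{l\in\T_{m-1}}\big(W_l^tQW_l+2h_l(z)^tQW_l\big).
\]
The function $\varphi$ is a log-Laplace transform, so it is convex, lower semicontinuous and bounded below by an affine function. Also $\varphi(0)=\psi(x')$.

Let $j=n-m$, and take $\nu$ from Lemma \ref{lem:restart}. Given $\F_j$, the subtrees rooted in $\G_j$ are independent. Changing the measure to $\nu$ and using Jensen's inequality, we get
\begin{align*}
2^n\Lambda_n^x(Q)&=\log\E_x\exp\Big(\sum_{k\in\T_{j-1}}W_k^tQW_k+\sum_{u\in\G_j}\psi(\X_u)\Big)\\
&\ge-Cm2^j-2^n|Q|\,\E_\nu\mathcal E+\sum_{u\in\G_j}\E_\nu\varphi(\X_u-x').
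\end{align*}
The laws of the $\X_u-x'$ have a centered average, so the last sum is at least $2^j\varphi(0)$. This proves \eqref{mono}.

It follows that $\liminf_n\Lambda_n^x\ge\limsup_m\Lambda_m^{x'}$ for all admissible $x,x'$. This gives the existence of the limit and its independence of $x$, and then \eqref{mono2}. The function $\Lambda$ is convex as a limit of convex functions, and $\Lambda(0)=0$. By \eqref{mono2} it is the supremum over $m$ of the functions $\Lambda_m^x(Q)-Cm2^{-m}-Cq^m|Q|$. These are lower semicontinuous and never equal $-\infty$, so the same holds for $\Lambda$.
\end{proof}

Since $\Lambda(0)=0$, we have $\Lambda^*\ge0$. Since $\Lambda(-tww^t)\le0$ for all $t>0$ and all $w$, we have $\Lambda^*=\infty$ outside the positive semidefinite cone.

\subsection{Non-degeneracy}

In the rest of this section we assume (R). By symmetry we may suppose that $a_1+\dots+a_p\neq1$. The characteristic polynomial $\chi(t)=\sum_{i=0}^p\chi_it^i$ of $A$ then satisfies
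\begin{equation}\label{CH}
\chi(A)=0,\qquad\chi(1)=1-a_1-\dots-a_p\ne0 .
\end{equation}

\begin{prop}\label{prop:tight}
For every $L>0$ there are $R$ and $C$ such that $\PP(\Sigma_n\notin\K_R)\le Ce^{-L2^n}$ for all $n\ge1$.
\end{prop}

\begin{proof}
Let $\xi_u=(V_{u*l})_{l\in\T_p}$ and
\[
\omega(s)=\sup_{|\ell|=1,\ t\in\R}\PP(|\langle\ell,\xi_1\rangle-t|\le s).
\]
By (N) and Fubini's theorem, the law of $\xi_1$ charges no affine hyperplane. By compactness of the unit sphere and tightness of $\xi_1$, it follows that $\omega(s)\to0$ as $s\to0$.

Let $n>p$, and let $w=(w_0,w')$ be a unit vector of $\R^{p+3}$, where $w_0$ is its first coordinate. We claim that, for all small $\delta>0$ and uniformly in $w$ and $n$,
\begin{equation}\label{smallball}
\PP\big(w^t\Sigma_nw\le2\delta,\ \Tr\Sigma_n^{VV}\le\delta^{-1/4}\big)\le\big(4\omega(C\delta^{1/4})\big)^{2^{n-p-2}}.
\end{equation}
Below, $u$ runs over $\G_{n-p-1}$. The vectors $\xi_u$ are independent of each other and of $\F_{n-p-1}$.

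Suppose first that $|w'|\ge\delta^{1/4}$. Given $\F_{n-p-1}$, the variable $w^tW_{2^pu}$ is an affine function of $\xi_u$. Its gradient has norm at least $c|w'|$, because $(\X_{2^pu},V_{2^pu})$ depends on $(\eps_{2^pu},\dots,\eps_{2u},V_{2^pu})$ through a fixed triangular matrix with unit diagonal. If $w^t\Sigma_nw\le2\delta$, then at least half of the $u$ satisfy $|w^tW_{2^pu}|\le C\delta^{1/2}$. These events are conditionally independent, and each has probability at most $\omega(C\delta^{1/4})$. A union bound over the subsets of $\G_{n-p-1}$ gives \eqref{smallball}.

Suppose now that $|w'|<\delta^{1/4}$, so that $|w_0|\ge1/2$. For $0\le i\le p$ we have $\X_{2^iu}=A^i\X_u+O(1+|\xi_u|)$. By \eqref{CH},
\[
\sum_{i=0}^p\chi_i\,w^tW_{2^iu}=w_0\chi(1)+O\big(\delta^{1/4}(1+|\xi_u|)\big).
\]
Squaring and summing over $u$ yields
\[
1\le C\big(w^t\Sigma_nw+\delta^{1/2}(1+\Tr\Sigma_n^{VV})\big).
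\]
The event in \eqref{smallball} is therefore empty when $\delta$ is small. The claim is proved.

On the event $\{\Tr\Sigma_n\le C^n\}$, the map $w\mapsto w^t\Sigma_nw$ is $2C^n$-Lipschitz on the sphere. If the smallest eigenvalue of $\Sigma_n$ is less than $\delta$, then $w^t\Sigma_nw\le2\delta$ for some $w$ in a fixed net of cardinality at most $(C^n/\delta)^C$. Together with \eqref{poly}, this gives
\[
\PP(\Sigma_n\notin\K_{1/\delta})\le Ce^{-c4^n}+e^{-(t_0\delta^{-1/4}-C)2^n}+(C^n/\delta)^C\big(4\omega(C\delta^{1/4})\big)^{2^{n-p-2}}.
\]
It remains to choose $\delta$ small enough in terms of $L$.
\end{proof}

\subsection{Estimates on the normal equations}

For a $(p+1)\times2$ matrix $U$, put
\[
N_m(U)=\sum_{k\in\T_{m-1}}|U^tY_k|^2,\qquad v_m^z(U)=\E_zN_m(U),\qquad \underline v_m(U)=\inf_{z\in\R^p}v_m^z(U).
\]
We write $\|\cdot\|_r$ for the norm of $L^r(\PP_z)$. In the next three lemmas, the constants do not depend on $m$, $z$, $U$ or $\Delta$.

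\begin{lem}\label{lem:v}
For all $m\ge1$ and $z\in\R^p$:
\begin{enumerate}
\item[(a)] $\|N_m(U)\|_2\le\sum_{k\in\T_{m-1}}\|U^tY_k\|_4^2\le Cv_m^z(U)$;
\item[(b)] $\sum_{k\in\T_{m-1}}|U_1^tA_k|^2\le C\underline v_{m+p}(U)$, and $v_m^z(U)\le C(1+|z|^2)\,\underline v_{m+p}(U)$;
\item[(c)] $\underline v_{m+i}(U)\ge2^i\underline v_m(U)$ for $i\ge0$, and $\underline v_m(U)\ge c2^m|U|^2$ for $m>p$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Each coordinate of $U^tY_k$ has the form $\gamma+\sum_l\langle\gamma_l,V_l\rangle$ with deterministic coefficients. Its fourth moment is at most $C(\gamma^2+\sum_l|\gamma_l|^2)^2$. Its second moment is at least $c(\gamma^2+\sum_l|\gamma_l|^2)$, since $\Gamma$ is invertible.

(b) Let $H(z)$ be the family $(U^tY_k)_{k\in\T_{m-1}}$ computed from the initial state $z$, seen as an element of $L^2$. The map $H$ is affine, and
\[
\|H(z)\|^2=v_m^z(U),\qquad\|H(z)-H(z')\|^2=\sum_{k\in\T_{m-1}}|U_1^tA_k(z-z')|^2 .
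\]
Fix $z'\in\R^p$. For $u\in\T_p$, keeping only the subtree rooted at $u$ gives
\begin{equation}\label{subtree}
v_{m+p}^{z'}(U)\ge\|H(\E_{z'}\X_u)\|^2+\sum_{k\in\T_{m-1}}\E_{z'}|U_1^tA_k(\X_u-\E_{z'}\X_u)|^2 .
\end{equation}
The covariance matrix of $\X_{2^p}$ is positive definite and does not depend on $z'$. This proves the first inequality in (b).

Next, $x^\dagger=a_0\mathbf 1/\chi(1)$ is a fixed point of $y\mapsto Ay+a_0e_1$. Thus $\E_{z'}\X_{2^i}-x^\dagger=A^i(z'-x^\dagger)$. By \eqref{CH},
\[
x^\dagger=\sum_{i=0}^p\frac{\chi_i}{\chi(1)}\,\E_{z'}\X_{2^i},
\]
and the coefficients sum to $1$. As $H$ is affine, \eqref{subtree} gives $\|H(x^\dagger)\|^2\le Cv_{m+p}^{z'}(U)$. The first inequality in (b) gives $\|H(z)-H(x^\dagger)\|^2\le C|z-x^\dagger|^2\,\underline v_{m+p}(U)$. The second inequality follows.

(c) For the first inequality, keep only the $2^i$ subtrees rooted in $\G_i$. By (b) with $m=1$,
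\[
\underline v_{p+1}(U)\ge c\sup_{|z|\le1}|U_0^t+U_1^tz|^2\ge c|U|^2,
\]
which gives the second.
\end{proof}

\begin{lem}\label{lem:low}
For all $\Delta$ and all $m\ge1$, we have $I_0(\Delta)\ge c\,2^{-m}\min(1,\underline v_m(\Delta))$.
\end{lem}

\begin{proof}
By (N) there is $\phi>0$ with $\E e^{\langle t,V_1\rangle}\le e^{\phi|t|^2/2}$ for all $t\in\R^2$. Put $M_n=\sum_{k\in\T_{n-1}}Y_k^t\Delta V_k$. Conditioning successively, we get
\[
\E\exp\Big(\frac{M_n}{\phi}-\frac{N_n(\Delta)}{2\phi}\Big)\le1 .
\]
Take $U=\Delta/(2\phi)$, so that $\langle U,\Psi_n(\Delta)\rangle=(M_n-N_n(\Delta))/(2\phi)$. By the Cauchy--Schwarz inequality,
\[
\E e^{\langle U,\Psi_n(\Delta)\rangle}\le\big(\E e^{-N_n(\Delta)/(2\phi)}\big)^{1/2}\le\Big(\sup_z\E_ze^{-N_m(\Delta)/(2\phi)}\Big)^{2^{n-m-1}}.
\]
In the last step we kept only the subtrees rooted in $\G_{n-m}$. Lemma \ref{lem:v}(a) and the Paley--Zygmund inequality give $\PP_z(N_m(\Delta)\ge\frac12\underline v_m(\Delta))\ge c$. The supremum is therefore at most $\exp(-c\min(1,\underline v_m(\Delta)))$. Let $n\to\infty$.
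\end{proof}

\begin{lem}\label{lem:up}
There is $\eta>0$ such that, whenever $v_m^z(\Delta)\le\eta$, we have for all $U$
\[
\log\E_z\exp\langle U,\Psi_m(\Delta)\rangle\ge c\,v_m^z(U)^{1/2}-C .
\]
\end{lem}

\begin{proof}
Let $s=v_m^z(U)^{1/2}$. If $s=0$ there is nothing to prove. Otherwise write $\langle U,\Psi_m(\Delta)\rangle=M-M'$, where
\[
M=\sum_{k\in\T_{m-1}}Y_k^tUV_k,\qquad M'=\sum_{k\in\T_{m-1}}\langle U^tY_k,\Delta^tY_k\rangle .
\]
The sum $M$ is the terminal value of a centered martingale, and $\|M\|_2\ge cs$. Burkholder's inequality and Lemma \ref{lem:v}(a) give $\|M\|_4\le Cs$. Hence, by H\"older's inequality,
\[
\E_zM^+=\tfrac12\|M\|_1\ge\tfrac12\|M\|_2^3/\|M\|_4^2\ge c_1s
\]
for some constant $c_1>0$. On the other hand,
\[
\|M'\|_2\le\|N_m(U)\|_2^{1/2}\|N_m(\Delta)\|_2^{1/2}\le Cs\sqrt\eta .
\]
This is at most $c_1s/2$ if $\eta$ is small. Then $(M-M')^+$ has mean at least $c_1s/2$ and $L^2$ norm at most $Cs$. By the Paley--Zygmund inequality, $\PP_z(M-M'\ge c_1s/4)\ge c$, and the lemma follows.
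\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{thm:gram}}

If the initial state $x$ is not admissible, then (S) holds. Drive the processes started from $x$ and from $\Xi$ with the same noise. By \eqref{dist} and \eqref{growth}, the $d$-distance between their Gram matrices is at most
\[
2\Big(2^{-n}\sum_{k\in\T_{n-1}}|A_k(x-\Xi)|^2\Big)^{1/2}\le Cq^{n/2},
\]
with $q$ as in Lemma \ref{lem:restart}. After replacing $q$ by $\sqrt q$, both assertions for $x$ follow from those for $\Xi$. We may thus assume that $x$ is admissible, and we write $\Lambda_n=\Lambda_n^x$.

\medskip
\noindent{\bf Step 1. The upper bound.} By \eqref{poly}, it suffices to consider the event $|\Sigma_n|\le C^n$. This ball is covered by at most $C_1^n$ cubes of diameter $2^{-n}$, for some constant $C_1$. Let $D$ be one of them, and suppose that $\pi=\PP(\Sigma_n\in D\cap F)>0$. Let $\bar\Sigma$ be the conditional mean of $\Sigma_n$ given this event. It belongs to $D$, so it lies within $2^{-n}$ of a point of $F$. By Jensen's inequality,
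\[
e^{2^n\Lambda_n(Q)}\ge\pi\,e^{2^n\langle Q,\bar\Sigma\rangle}\qquad\text{for all }Q.
\]
Using \eqref{mono2} and then \eqref{conj}, we obtain
\begin{align*}
-2^{-n}\log\pi&\ge\sup_Q\{\langle Q,\bar\Sigma\rangle-\Lambda(Q)-Cq^n|Q|\}-Cn2^{-n}\\
&=\min_{|\Sigma-\bar\Sigma|\le Cq^n}\Lambda^*(\Sigma)-Cn2^{-n}.
\end{align*}
By \eqref{dist}, and after enlarging $C$, the minimum is at least $\inf_{F^{Cq^n}}\Lambda^*$. Summing over the cubes proves (ii).

\medskip
\noindent{\bf Step 2. Approximation of $\Lambda^*$.} Fix $\delta>0$ and $\Sigma$ with $\Lambda^*(\Sigma)<\infty$. We show that
\begin{equation}\label{approx}
\limsup_{m\to\infty}\ \min_{|\Sigma'-\Sigma|\le\delta}\Lambda_m^*(\Sigma')\le\Lambda^*(\Sigma).
\end{equation}
By \eqref{conj}, the minimum equals $\sup f_m$, where
\[
f_m(Q)=\langle Q,\Sigma\rangle-\Lambda_m(Q)-\delta|Q| .
\]
The function $f_m$ is concave and $f_m(0)=0$. Suppose that $Q_m\to Q$ along a subsequence. For fixed $l$, \eqref{mono} and the lower semicontinuity of $\Lambda_l$ give
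\[
\liminf_m\Lambda_m(Q_m)\ge\Lambda_l(Q)-Cl2^{-l}-Cq^l|Q| .
\]
Letting $l\to\infty$, we deduce that
\begin{equation}\label{fm}
\limsup_mf_m(Q_m)\le\langle Q,\Sigma\rangle-\Lambda(Q)-\delta|Q|\le\Lambda^*(\Sigma)-\delta|Q| .
\end{equation}
Choose $r>\Lambda^*(\Sigma)/\delta$. By \eqref{fm} and compactness, for large $m$ the function $f_m$ is negative on the sphere $|Q|=r$. By concavity it is then negative outside this sphere. Applying \eqref{fm} to near maximizers of $f_m$ in the ball $|Q|\le r$ gives \eqref{approx}.

\medskip
\noindent{\bf Step 3. The lower bound.} Let $m$ be large. By Step 2, there is $\Sigma'$ with $|\Sigma'-\Sigma|\le\delta$ and $\Lambda_m^*(\Sigma')\le\Lambda^*(\Sigma)+\delta$.

Let $n=j+m$. For $u\in\G_j$, let $\Sigma^{(u)}$ be the Gram matrix over $m$ generations of the process started from $x$ and driven by the noise $(V_{u*l})_l$. These matrices are i.i.d.\ and independent of $\F_j$. The Legendre transform of their log-Laplace transform is $2^m\Lambda_m^*$. By Cram\'er's theorem, their mean $\tilde\Sigma$ satisfies
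\[
\liminf_{j\to\infty}2^{-n}\log\PP(|\tilde\Sigma-\Sigma'|<\delta)\ge-\Lambda_m^*(\Sigma').
\]

Apply Lemma \ref{lem:restart} with $x'=x$. The event $\{\mathcal E\le2Cq^m\}$ belongs to $\F_j$ and has $\nu$-probability at least $\frac12$. Its $\PP$-probability is therefore at least $\frac12e^{-Cm2^j}$.

Write $\Sigma_n=M^tM$, where $M$ has rows $2^{-n/2}W_k^t$, $k\in\T_{n-1}$. Similarly $\tilde\Sigma=\tilde M^t\tilde M$, where the rows of $\tilde M$ indexed by $\T_{j-1}$ are zero and the others come from the restarted processes. Then $|M-\tilde M|^2=\mathcal E$, and \eqref{dist} gives $d(\Sigma_n,\tilde\Sigma)\le2\sqrt{\mathcal E}$. If $m$ is large enough, the two independent events above imply $d(\Sigma_n,\Sigma)<3\delta$. Hence
\[
\liminf_{n\to\infty}2^{-n}\log\PP(d(\Sigma_n,\Sigma)<3\delta)\ge-\Lambda^*(\Sigma)-\delta-Cm2^{-m}.
\]
Letting $m\to\infty$ and then $\delta\to0$ proves (i). \qed

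\subsection{Proof of Theorem \ref{thm:tame}}

Let $\Sigma\in\K_R$ and $\epsilon=d(\Sigma,\Sigma')\le1/(8R)$. For every $w$,
\[
|w^t(\Sigma'-\Sigma)w|\le2\epsilon\,w^t(\Id+\Sigma)w\le4R\epsilon\,w^t\Sigma w .
\]
Therefore
\begin{equation}\label{mult}
(1-4R\epsilon)\Sigma\le\Sigma'\le(1+4R\epsilon)\Sigma,\qquad\Sigma'\in\K_{2R}.
\end{equation}

Fix $L>0$ and take $R$ from Proposition \ref{prop:tight}. Theorem \ref{thm:gram}(i), applied to the complement of $\K_R$, gives
\begin{equation}\label{level}
\{\Lambda^*<L\}\subset\K_R .
\end{equation}
Thus $\{J_\Phi<L\}$ is contained in the compact closure of $\Phi(\K_R)$, and $J_\Phi$ is good. The map $\Phi$ is continuous on the open cone of positive definite matrices, so the lower bound for open sets follows from Theorem \ref{thm:gram}(i).

For a Borel set $F$, apply Theorem \ref{thm:gram}(ii) to $\K_R\cap\Phi^{-1}(F)$. By \eqref{mult}, for large $n$ the $Cq^n$-neighbourhood of this set lies in $\K_{2R}$. By uniform continuity, it is mapped into $F^{\epsilon_n}$, where $\epsilon_n\to0$ does not depend on $F$. Hence, for large $n$,
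\begin{equation}\label{dev}
\PP(\Phi(\Sigma_n)\in F)\le C^n\exp\Big(-2^n\inf_{F^{\epsilon_n}}J_\Phi\Big)+Ce^{-L2^n}.
\end{equation}
If $F$ is closed, then $\inf_{F^{\epsilon_n}}J_\Phi\to\inf_FJ_\Phi$, because $J_\Phi$ is good. As $L$ is arbitrary, the upper bound follows.

It remains to check that the statistics are tame. On $\K_R$ the inverse $\Omega=\Sigma^{-1}$ is bounded, and by \eqref{mult} it is Lipschitz for $d$. The block inversion formula gives
\[
\Phi_\Gamma(\Sigma)=(\Omega^{VV})^{-1},\qquad\Phi_\theta(\Sigma)=-\Omega^{YV}(\Omega^{VV})^{-1}.
\]
Moreover $R^{-1}\Id\le\Phi_\Gamma(\Sigma)\le\Sigma^{VV}\le R\,\Id$. So $\Phi_\theta$ and $\Phi_\Gamma$ are bounded and Lipschitz on $\K_R$.

Finally, $X_{2k}-X_{2k+1}=h^tW_k$, where $h=(\theta\iota,\iota)\in\R^{p+3}$. By Pythagoras' theorem,
\[
\log(1+2^{-n}\mathcal W_n)=\log(h^t\Sigma_nh)-\log(\iota^t\Phi_\Gamma(\Sigma_n)\iota).
\]
By \eqref{mult} and the bounds on $\Phi_\Gamma$, both terms on the right are uniformly continuous functions of $\Sigma_n$ on $\K_R$. Since $[0,\infty]$ is compact, the Wald statistic is tame. \qed

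\subsection{Proof of Theorem \ref{thm:main}}

Let $J=J_{\Phi_\theta}$. It is the lower semicontinuous envelope of
\[
I_1(\Delta)=\inf\{\Lambda^*(\Sigma):\ \Sigma\text{ positive definite},\ \Phi_\theta(\Sigma)=\Delta\}.
\]

\noindent{\bf Step 1. Identification of the rate function.} Fix $\Delta$ and put
\[
g(\Upsilon)=\inf\{\Lambda^*(\Sigma):\ \Sigma^{YV}-\Sigma^{YY}\Delta=\Upsilon\}.
\]
The function $g$ is convex, nonnegative and proper. By \eqref{level}, $\Lambda^*$ is finite only at positive definite matrices, so $g(0)=I_1(\Delta)$. Since $\Lambda^{**}=\Lambda$, we have $g^*=\Lambda_\Delta$. The Fenchel--Moreau theorem then gives
\[
I_0(\Delta)=g^{**}(0)=\lim_{\delta\downarrow0}\inf_{|\Upsilon|<\delta}g(\Upsilon)\le I_1(\Delta).
\]
Suppose that $I_0(\Delta)<\infty$. There are matrices $\Sigma_{(i)}$ with
\[
\Lambda^*(\Sigma_{(i)})\to I_0(\Delta),\qquad\Upsilon_i=\Sigma_{(i)}^{YV}-\Sigma_{(i)}^{YY}\Delta\to0 .
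\]
By \eqref{level} they eventually lie in one set $\K_R$. Hence $\Phi_\theta(\Sigma_{(i)})=\Delta+(\Sigma_{(i)}^{YY})^{-1}\Upsilon_i\to\Delta$, and $J(\Delta)\le I_0(\Delta)$.

We have shown that $J\le I_0\le I_1$. Taking lower semicontinuous envelopes gives $J=I$. Assertion (i) now follows from Theorem \ref{thm:tame}.

Since $\Phi_\theta$ is Lipschitz on $\K_{2R}$, we may take $\epsilon_n=Cq^n$ in \eqref{dev}. This gives (iii), after enlarging $C$ to cover the small values of $n$.

\medskip
\noindent{\bf Step 2. The equality $I=I_0$ on $\mathcal O$.} Let $\Delta\in\mathcal O$. Uniformly for $\Delta'$ near $\Delta$, we have $|z|^2\le C\sum_{l\in\T_{p-1}}|(\Delta'_1)^tA_lz|^2$ for all $z$. Taking $z=\X_k$ and using \eqref{model}, we get
\[
|\X_k|^2\le C\sum_{l\in\T_{p-1}}\big(1+|\Delta'^{\,t}Y_{k*l}|^2+|V_{k*l}|^2\big).
\]
Sum this over $k\in\T_{n-p}$, and bound the remaining $p-1$ generations by \eqref{model}. We find that, for $n\ge p$, every realization of $\Sigma_n$ satisfies
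\begin{equation}\label{obs}
\Tr\Sigma\le C\big(1+\Tr(\Delta'^{\,t}\Sigma^{YY}\Delta')+\Tr\Sigma^{VV}\big).
\end{equation}
This is a closed condition on $\Sigma$. By Theorem \ref{thm:gram}(i), it holds whenever $\Lambda^*(\Sigma)<\infty$.

Suppose that $I(\Delta)<\infty$. Take $\Sigma_{(i)}$ with $\Phi_\theta(\Sigma_{(i)})\to\Delta$ and $\Lambda^*(\Sigma_{(i)})\to I(\Delta)$. These matrices eventually lie in one set $\K_R$. For $\Delta'=\Phi_\theta(\Sigma)$ we have $\Delta'^{\,t}\Sigma^{YY}\Delta'\le\Sigma^{VV}$, so \eqref{obs} shows that $(\Sigma_{(i)})$ is bounded. A limit point $\Sigma\in\K_R$ satisfies $\Phi_\theta(\Sigma)=\Delta$ and $\Lambda^*(\Sigma)\le I(\Delta)$. Thus $I_1(\Delta)\le I(\Delta)$, and $I$, $I_0$, $I_1$ agree at $\Delta$. If $I(\Delta)=\infty$, this is immediate.

\medskip
\noindent{\bf Step 3. Bounds on $I$.} The variable $\Psi_n(0)$ is centered, so $I_0(0)=0$ by Jensen's inequality, and $I(0)=0$. Lemma \ref{lem:low} with $m=p+1$ and Lemma \ref{lem:v}(c) give $I_0(\Delta)\ge c\min(1,|\Delta|^2)$. This bound is continuous in $\Delta$, so it passes to $I$.

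Assume (D), fix $\Delta$, and let $U\neq0$. For $k=2^p$ the state $\X_k$ has a density, so $U^tY_k\ne0$ almost surely. The pair $V_k$ has full support, and it enters $\langle U,\Psi_{p+1}(\Delta)\rangle$ only through the term $Y_k^tUV_k$. This variable is therefore unbounded above. So the support of $\Psi_{p+1}(\Delta)$ lies in no half-space, and its log-Laplace transform grows faster than any multiple of $|U|$. By \eqref{mono2} with $m=p+1$, the function $\Lambda_\Delta$ is bounded below. Hence $I(\Delta)\le I_0(\Delta)<\infty$. \qed

\subsection{Proof of Proposition \ref{prop:gauss}}

For $y=(1,z^t)^t$, let $\psi_m(y)=\log\E_z\exp\langle U,\Psi_m(\Delta)\rangle$, with $\psi_0=0$. Conditioning on $V_1$ gives
\[
e^{\psi_{m+1}(y)}=\E\exp\big(y^tU(V_1-\Delta^ty)+\psi_m(\mathbf Ay+\eps_2\mathbf e)+\psi_m(\mathbf By+\eps_3\mathbf e)\big).
\]
Suppose that $\psi_m(y)=\frac12y^tP_my+\gamma_m$. The exponent is then
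\[
2\gamma_m+\tfrac12y^t(\mathbf A^tP_m\mathbf A+\mathbf B^tP_m\mathbf B)y-y^tU\Delta^ty+y^tD_mV_1+\tfrac12\pi_m|V_1|^2 .
\]
If $\Gamma^{-1}-\pi_m\Id$ is not positive definite, the Gaussian integral diverges for every $y$, and all later $\psi_i$ are infinite. Otherwise it gives $\psi_{m+1}(y)=\frac12y^tP_{m+1}y+\gamma_{m+1}$, with
\[
\gamma_{m+1}=2\gamma_m-\tfrac12\log\det(\Id-\pi_m\Gamma).
\]
Since (D) holds, the state $z=0$ is admissible. The formula follows on dividing by $2^m$. \qed

\subsection{Proof of Theorem \ref{thm:local}}

By Lemma \ref{lem:v}(c), $m(\Delta)$ is finite. It tends to infinity as $\Delta\to0$, since $v_m^x(\Delta)\le C_m|\Delta|^2$ for each $m$.

\medskip
\noindent{\bf Lower bound.} For $\Delta'$ close to $\Delta$, we have $v_{m(\Delta)}^x(\Delta')\ge\frac12$. Lemma \ref{lem:v}(b) then gives $\underline v_{m(\Delta)+p}(\Delta')\ge c$. By Lemma \ref{lem:low}, $I_0(\Delta')\ge c2^{-m(\Delta)}$. Hence $I(\Delta)\ge c2^{-m(\Delta)}$.

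\medskip
\noindent{\bf Upper bound.} Put $m=m(\Delta)-1-p-i$, where $i$ is a constant to be chosen. For $z\in[-1,1]^p$, Lemma \ref{lem:v}(b) and (c) give
\[
v_m^z(\Delta)\le C\underline v_{m+p}(\Delta)\le C2^{-i}\,v_{m(\Delta)-1}^x(\Delta)\le C2^{-i}.
\]
Choose $i$ so that the right-hand side is at most the number $\eta$ of Lemma \ref{lem:up}. We take $\Delta$ so small that $|\Delta|\le1$ and $m>p$. Lemmas \ref{lem:up} and \ref{lem:v}(c) then show that, for these $z$,
\[
\log\E_z\exp\langle U,\Psi_m(\Delta)\rangle\ge c2^{m/2}|U|-C .
\]
Use the measure $\nu_1$ of \eqref{nudelta}, with $\delta=1$ and $x'=0$. Under $\nu_1$, all the states of $\G_j$ lie in $[-1,1]^p$, and $|\Psi_j(\Delta)|\le C2^j$. Conditioning on $\F_j$, we obtain
\[
\log\E_x\exp\langle U,\Psi_{j+m}(\Delta)\rangle\ge2^j\big(c2^{m/2}|U|-C|U|-C\big).
\]
For small $\Delta$ we have $c2^{m/2}\ge C$. Letting $j\to\infty$ gives $\Lambda_\Delta(U)\ge-C2^{-m}$ for all $U$. Thus $I(\Delta)\le I_0(\Delta)\le C2^{-m(\Delta)}$.

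\medskip
\noindent{\bf Tests.} Keep the same $m$, and let $j=n-m$, so that $j\ge p$. Let $\nu$ be the law of $(X_k,k\in\T_n)$ that follows $\nu_1$ up to generation $j$ and the model with parameter $\theta$ afterwards. Let $\PP^\vartheta$ be the law of the data under the parameter $\vartheta$. The bound \eqref{nudelta} holds for both $\vartheta=\theta$ and $\vartheta=\theta+\Delta$, with a constant that is uniform in $|\Delta|\le1$. For Gaussian noise, the chain rule for the relative entropy $\mathrm{Ent}$ gives, for both values,
\[
\mathrm{Ent}(\nu\,|\,\PP^{\vartheta})\le C2^j+C2^j\sup_{z\in[-1,1]^p}v_m^z(\Delta)\le C2^j .
\]
One of the two decisions of the test is taken on an event $E$ with $\nu(E)\ge\frac12$. Let $\vartheta$ be the parameter for which this decision is wrong. The inequality
\[
\mathrm{Ent}(\nu\,|\,\PP^\vartheta)\ge\nu(E)\log\frac1{\PP^\vartheta(E)}-\log2
\]
gives $\PP^\vartheta(E)\ge\frac14e^{-C2^j}$. Since $2^j\le C2^{n-m(\Delta)}$, the proof is complete. \qed

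\subsection{Proof of Corollary \ref{cor:local}}

By Theorem \ref{thm:local}, it suffices to estimate $v_m(\Delta)=v_m^x(\Delta)$.

(i) If $\varrho<1$, then \eqref{growth}, \eqref{mink} and Lemma \ref{lem:v}(c) give $v_m(\Delta)\asymp2^m|\Delta|^2$ for $m>p$.

(ii) By \eqref{growth} and \eqref{mink}, $v_m(\Delta)\le C(2\varrho')^m$ for every $\varrho'>\varrho$, with $C$ depending on $\varrho'$ and $\Delta$. Conversely, $A_{k*l}=A_lA_k$. For $m\ge p$, Lemma \ref{lem:v}(b), the definition of $\mathcal O$ and \eqref{growth} give
\[
v_{m+p}(\Delta)\ge c\sum_{k\in\G_{m-p}}\sum_{l\in\T_{p-1}}|\Delta_1^tA_lA_k|^2\ge c_\Delta\sum_{k\in\G_{m-p}}|A_k|^2\ge c_\Delta(2\varrho)^{m-p}.
\]
Since $v_m(t\Delta)=t^2v_m(\Delta)$, it follows that $m(t\Delta)\sim\kappa\log_2(1/t)$ as $t\downarrow0$.

(iii) We claim that, for $m\ge2$,
\begin{equation}\label{p1}
v_m(\Delta)\asymp2^m\Big(|\Delta_0|^2+|\Delta_1|^2\sum_{l<m}\varrho^l\Big).
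\end{equation}
The lower bound follows from Lemma \ref{lem:v}(c) and from
\[
2^{-r}\sum_{k\in\G_r}\mathrm{Var}(X_k)\ge c\sum_{l<r}\varrho^l .
\]
For $\varrho>1$, the upper bound follows from \eqref{mink}, because $\alpha_l=\varrho^l$.

For $\varrho=1$, hypothesis (R) forces $(a_1+b_1)/2\in[-1,1)$. The averages $\bar x_r$ of $\E X_k$ over $\G_r$ are then bounded. The averages $u_r$ of $\E X_k^2$ satisfy
\[
u_{r+1}=u_r+(a_0a_1+b_0b_1)\bar x_r+\tfrac12(a_0^2+b_0^2+\Tr\Gamma),
\]
so $u_r\le C(1+r)$. This proves \eqref{p1}. Solving $v_m(\Delta)\asymp1$ for $2^{-m}$ gives the two stated orders. \qed

\end{document}
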